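# On Einstein submanifolds of projective space

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$, and let $F=[F_0:\dots:F_N]:X\to\mathbb P^N$ be a holomorphic immersion. We assume that the induced metric $\omega=i\partial\bar\partial\log\sum|F_k|^2$ is Einstein:
$$\operatorname{Ric}\omega=\lambda\,\omega .$$
By a theorem of Hulin [9], $\lambda>0$, so $X$ is a Fano manifold.

A long-standing conjecture asserts that $X$ is a flag manifold $G/P$. It is known for hypersurfaces (Smyth [13], Chern [6]), in codimension two (Tsukada [14]), and for complete intersections (Hano [8]). Recently it has been proved for surfaces (Caibăr–Loi [4]) and for threefolds [15].

**We do not prove the conjecture in full.** We establish two upper bounds for $\lambda$, valid in every dimension and codimension. Their equality cases characterize, respectively, Hermitian symmetric spaces and flag manifolds. This proves the conjecture under a non-degeneracy hypothesis. We also prove it for a class of submanifolds containing all those treated by Hano.

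Let $Y$ be the manifold $X$ with the conjugate complex structure, and put
$$s(x,y)=\sum_k F_k(x)\overline{F_k(y)} .$$
This is a holomorphic section of a line bundle on $X\times Y$. Its divisor $D=\sum m_iD_i$ is the *polar divisor*, the locus where Calabi's diastasis [5] is infinite.

For general $x$, the hypersurfaces $D_i\cap(X\times\{y\})$ passing through $x$ determine a family of hyperplanes of $T_xX$. We call the dimension $\gamma_i\le n-1$ of this family the *Gauss rank* of $D_i$.

**Theorem 1.** *We have $\lambda m_i\le\gamma_i+2$ for every $i$. Equality holds for all $i$ if and only if $(X,\omega)$ is Hermitian symmetric.*

The Kobayashi–Ochiai theorem [10] gives $\lambda\le n+1$ and identifies the cases $\lambda=n+1$ and $\lambda=n$. The bound above is attained by every compact Hermitian symmetric space with its Kähler–Einstein metric. For the Plücker embedding of $\operatorname{Gr}(p,p+q)$, for instance, $\lambda=p+q$ and $\gamma=p+q-2$.

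The other flag manifolds are detected by the singularities of $D$. Choose local coordinates at $x\in X$ and $y\in Y$, and give them positive integer weights $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$. Let $\operatorname{ord}_{a,b}$ be the weighted vanishing order at $(x,y)$, and write $|a|=\sum a_j$.

**Theorem 2.** *For all such choices,*
$$\lambda\,\operatorname{ord}_{a,b}(s)\le |a|+|b|. \tag{1}$$
*If equality holds, then $x$ is an attracting fixed point of a $\mathbb C^*$-action on $X$. The manifold $X$ is a flag manifold if and only if the points $x$ at which equality holds, for some choice of $y$, coordinates and weights, are Zariski dense.*

The proof compares the vanishing of $s$ with the invariants that govern the K-stability of $X$.

Call a point $(x,y)\in D$ *non-degenerate* if, for some coordinates and weights, the weighted initial form $s_0$ of $s$ satisfies
$$\det\Big(\frac{\partial^2\log s_0}{\partial x_j\,\partial y_k}\Big)\not\equiv0 .$$

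**Corollary.** *If $D$ has a non-degenerate point, then $\operatorname{Aut}(X)$ is infinite. If the non-degenerate points have Zariski dense projection to $X$, then $X$ is a flag manifold.*

Our last result has a hypothesis that concerns only the projective geometry of $X$.

**Theorem 3.** *Let $X\subset\mathbb P^N$ be a compact Einstein submanifold of dimension $n\ge2$, contained in no hyperplane. Suppose that, for $x$ in a dense open subset of $X$, every hyperplane section singular at $x$ has an isolated singularity there. Then $X=\mathbb P^N$, or $X$ is a quadric hypersurface.*

A hyperplane tangent to $X$ along a curve gives a trivial quotient of $N_{X/\mathbb P^N}(-1)$ on that curve. The hypothesis therefore holds whenever this bundle is ample, in particular for complete intersections.

## 1. The Gauss rank of the polar divisor

Write $d=d_x+d_y$ on $X\times Y$, and consider
$$B=d_xd_y\log s=\sum_{j,k}\frac{\partial^2\log s}{\partial x_j\,\partial y_k}\,dx_j\otimes dy_k .$$
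This is a global meromorphic tensor, holomorphic outside $D$. Its restriction to the diagonal is the metric.

The diagonal is maximally totally real and does not meet $D$. A prime divisor that fails to dominate one of the two factors has the form $Z\times Y$ or $X\times Z$, and so meets the diagonal. Hence each $D_i$ dominates both factors.

The next lemma is the polarized Einstein equation. Polarization goes back to Calabi [5], and determinant identities of this kind are used in [9] and [4].

**Lemma.** *We have*
$$\operatorname{div}(\det B)=-\lambda D. \tag{2}$$

**Proof.** The meromorphic tensor $d_xd_y(\log\det B+\lambda\log s)$ is globally defined. It vanishes on the diagonal by the Einstein equation, so it vanishes identically.

Suppose that a prime divisor $\{r=0\}$ occurs in $\operatorname{div}(\det B)+\lambda D$ with coefficient $c\ne0$. Both $\det B$ and $s$ are invertible near the diagonal, so this divisor dominates both factors. At its general point, $d_xr$ and $d_yr$ are therefore non-zero. The tensor then has the double pole $-c\,r^{-2}d_xr\otimes d_yr$, a contradiction. ∎

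In particular, $B^{-1}$ is holomorphic outside $D$.

**Theorem 1.** *We have $\lambda m_i\le\gamma_i+2$ for every $i$. Equality holds for all $i$ if and only if $(X,\omega)$ is Hermitian symmetric.*

**Proof.** Work near a general point of $D_i$, and drop the index from $m_i$ and $\gamma_i$. Write $s=r^mu$, with $r$ a reduced equation and $u$ a unit. Then
$$B=-m\,\frac{d_xr\otimes d_yr}{r^2}+m\,\frac{d_xd_yr}{r}+O(1). \tag{3}$$
For fixed $x$, the differential of the map $y\mapsto[d_xr]$ along $D_i$ is the pairing induced by $d_xd_yr$ on $\ker d_xr\times\ker d_yr$. This pairing thus has rank $\gamma$.

Choose holomorphic frames $(\xi_j)$ and $(\eta_k)$ of the pull-backs of $T_X$ and $T_Y$ such that
$$\xi_1r=\eta_1r=1,\qquad \xi_jr=\eta_jr=0\quad(j\ge2).$$
We may arrange that the above pairing has matrix $\operatorname{diag}(I_\gamma,0)$ along $D_i$. Set
$$e_1=1,\qquad e_j=\tfrac12\quad(2\le j\le\gamma+1),\qquad e_j=0\quad(j>\gamma+1).$$
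By (3), the matrix $B_0=\big(r^{e_j+e_k}B(\xi_j,\eta_k)\big)$ is bounded, for either choice of $r^{1/2}$. Its upper left block of size $\gamma+1$ tends to $\operatorname{diag}(-m,mI_\gamma)$ as $r\to0$. Moreover
$$\det B=r^{-\gamma-2}\det B_0 .$$
Together with (2), this gives $\lambda m\le\gamma+2$.

If equality holds, $\det B_0$ is a unit. Then $B_0^{-1}$ is bounded, and hence so is $B^{-1}$.

Conversely, suppose $B^{-1}$ is holomorphic near our point. Every minor of $B$ is, up to sign, $\det B$ times a minor of $B^{-1}$. The upper left minor of size $\gamma+1$ has a pole of order $\gamma+2$, so $\lambda m\ge\gamma+2$.

By the Hartogs theorem and the Künneth formula, equality for all $i$ is therefore equivalent to
$$B^{-1}\in H^0(X,T_X)\otimes H^0(Y,T_Y). \tag{4}$$

Assume (4). Since $B^{-1}$ is invertible on the diagonal, $T_X$ is globally generated. The Fano manifold $X$ is thus a product $\prod G_l/P_l$, where the $G_l$ are the simple factors of $G=\operatorname{Aut}^0(X)$. By Matsushima's theorem [12], the metric is invariant under a maximal compact subgroup $K\subset G$.

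The tensor $B^{-1}$ is then a $K$-invariant element of $\mathfrak g\otimes\bar{\mathfrak g}$, hence a linear combination of the Casimir tensors of the simple factors. So the metric is a product, and on each factor it is induced by a multiple of the Killing form.

On one factor, let $c_\alpha>0$ be the squared length of the tangent root vector $e_\alpha$, normalized by the Killing form. We have just shown that the $c_\alpha$ are all equal. On the other hand, $d\omega=0$ gives
$$c_{\alpha+\beta}=c_\alpha+c_\beta$$
whenever $\alpha$, $\beta$ and $\alpha+\beta$ are all tangent roots. No such triple can exist. The nilradical of $P_l$ is therefore abelian, and the factor is Hermitian symmetric.

Finally, on an irreducible Hermitian symmetric space of compact type, the Casimir tensor induces a multiple of the inverse metric, by Schur's lemma. Analytic continuation from the diagonal gives (4). The same then holds for products. ∎

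**Remark.** The inequality can be strict. For the flag threefold in $\mathbb P^7$, the polar divisor has two reduced components of Gauss rank $1$, while $\lambda=2$.

## 2. Proof of Theorem 2

**2.1** We first state the facts on K-stability that we use. Put $L=F^*\mathcal O(1)$, so that $-K_X\equiv\lambda L$. For a divisorial valuation $v$, let $A(v)$ be its log discrepancy, and let
$$S(v)=\lim_{k\to\infty}\frac1{k\,h^0(X,L^k)}\sum_j v(e_j).$$
Here $(e_j)$ is a basis of $H^0(X,L^k)$ adapted to the filtration defined by $v$. The limit exists by [2].

A Kähler–Einstein Fano manifold is K-polystable, by Berman [1]. The valuative criterion of Fujita [7] and Li [11] then gives
$$\lambda S(v)\le A(v). \tag{5}$$
If equality holds in (5), then $v$ is induced by a special test configuration with vanishing Futaki invariant, by Blum–Xu [3, Theorem 4.1]. By polystability this configuration is a product. Thus $v$ is a positive multiple of the weight valuation of a $\mathbb C^*$-action on $X$.

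The same statements hold on $Y$.

**2.2** We claim that $F$ is birational onto its image. Otherwise two distinct points have neighbourhoods with the same image, and we obtain a non-trivial local holomorphic isometry $g$ with $F\circ g=F$.

The Fano manifold $X$ is simply connected, and its metric is complete and real analytic. Hence $g$ extends to a global holomorphic isometry, still satisfying $F\circ g=F$. Since $H^q(X,\mathcal O_X)=0$ for $q>0$, the holomorphic Lefschetz theorem gives a fixed point of $g$. Near that point $F$ is injective, so $g$ is the identity. This is a contradiction.

Let $V_k\subset H^0(X,L^k)$ be the span of the monomials of degree $k$ in $F_0,\dots,F_N$, and put $N_k=\dim V_k$. Since $F$ is finite and birational onto its image, $V_k$ has codimension $O(k^{n-1})$. The values of a divisorial valuation on non-zero sections of $L^k$ are $O(k)$. We may therefore compute $S(v)$ using $V_k$ in place of $H^0(X,L^k)$.

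**2.3** Let $v$ and $w$ be the monomial valuations at $x$ and $y$ with weights $a$ and $b$. They are divisorial, with $A(v)=|a|$ and $A(w)=|b|$.

Choose a basis $(e_j)$ of $V_k$ adapted to $v$, and a basis $(f_l)$ of $\overline{V_k}$ adapted to $w$. Write
$$s^k=\sum_{j,l}c_{jl}\,e_j(x)f_l(y).$$
On the diagonal, $s^k$ is a sum of squared moduli of sections spanning $V_k$. Hence the matrix $(c_{jl})$ is invertible, and there is a permutation $\tau$ with $c_{j\tau(j)}\ne0$ for all $j$.

The initial forms of the $e_j$ are linearly independent, and so are those of the $f_l$. Their products cannot cancel, and therefore
$$k\operatorname{ord}_{a,b}(s)=\min_{c_{jl}\ne0}\big(v(e_j)+w(f_l)\big)\le\frac1{N_k}\sum_j\big(v(e_j)+w(f_{\tau(j)})\big).$$
Divide by $k$, let $k\to\infty$, and apply (5). We obtain
$$\lambda\operatorname{ord}_{a,b}(s)\le\lambda S(v)+\lambda S(w)\le|a|+|b|. \tag{6}$$
This proves (1).

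**2.4** Suppose that equality holds in (1). Then (5) and (6) force $\lambda S(v)=A(v)$. By 2.1, $v$ is a multiple of the weight valuation of a $\mathbb C^*$-action.

The centre of a weight valuation is the fixed component that attracts the general orbit. Here the centre is $\{x\}$. So $x$ is an isolated fixed point and, with a suitable orientation of the action, all the weights on $T_xX$ are positive. This proves the second assertion.

**2.5** The group $G=\operatorname{Aut}^0(X)$ is reductive [12]. For a point $x$ as in 2.4, the evaluation map $\mathfrak g\to T_xX$ is $\mathbb C^*$-equivariant. It therefore vanishes on the sum of the weight spaces of non-positive weight, which is a parabolic subalgebra. Hence the orbit $G\cdot x$ is closed.

Moreover, $x$ is an isolated fixed point of any maximal torus containing the given one-parameter subgroup. Maximal tori are conjugate, and each has only finitely many isolated fixed points. All the points $x$ at which equality occurs thus lie in finitely many closed orbits. If these points are Zariski dense, one of the orbits is $X$, and $X$ is a flag manifold.

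**2.6** Conversely, let $X$ be a flag manifold. By [12], a maximal compact subgroup $K\subset G$ acts transitively by isometries. Its diagonal action on $X\times Y$ preserves $B$, since $B$ is determined by the metric.

Choose a circle in $K$ with isolated fixed points, and complexify its action on $X\times Y$. Let $x\in X$ and $y\in Y$ be the attracting fixed points of the two resulting actions. In linearizing coordinates $z$ at $(x,y)$, the weights $a$ and $b$ are positive. The invariance of $B$ gives
$$(\det B)(t\cdot z)=t^{-|a|-|b|}(\det B)(z).$$
Thus $\operatorname{ord}_{a,b}(\det B)=-|a|-|b|$, and (2) gives equality in (1). Translating by $K$, we obtain equality at every point of $X$. Theorem 2 is proved. ∎

**2.7 Proof of the Corollary.** Let $(x,y)$ be non-degenerate, and let $z\mapsto t\cdot z$ be the corresponding weighted dilation. As $t\to0$, the functions $t^{-\operatorname{ord}_{a,b}(s)}s(t\cdot z)$ converge locally uniformly to $s_0$. Outside the zeros of $s_0$ it follows that
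$$t^{|a|+|b|}(\det B)(t\cdot z)\longrightarrow\det\Big(\frac{\partial^2\log s_0}{\partial x_j\,\partial y_k}\Big)\not\equiv0 .$$
Hence $\operatorname{ord}_{a,b}(\det B)=-|a|-|b|$. By (2), equality holds in (1), and Theorem 2 applies. ∎

## 3. Submanifolds with isolated tangencies

**Theorem 3.** *Let $X\subset\mathbb P^N$ be a compact Einstein submanifold of dimension $n\ge2$, contained in no hyperplane. Suppose that, for $x$ in a dense open subset of $X$, every hyperplane section singular at $x$ has an isolated singularity there. Then $X=\mathbb P^N$, or $X$ is a quadric hypersurface.*

**Proof.** We work near a general point $(x,y)$ of $D_1$, with $x$ in the given open set. We have $m_1=1$, since otherwise the hyperplane section $s(\cdot,y)=0$ would be singular along a hypersurface through $x$.

Let $\hat X,\hat Y\subset\mathbb C^{N+1}\setminus\{0\}$ be the cones over $X$ and its conjugate. On $\hat X\times\hat Y$, the section $s$ becomes the bilinear function $\langle\hat x,\hat y\rangle$. Let $\hat D$ be its zero set, and consider the closed form
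$$\Omega=\sum_j d\hat x_j\wedge d\hat y_j .$$
It is given by the pairing $\Pi:T\hat X\times T\hat Y\to\mathbb C$. In local lifts,
$$\Pi=\begin{pmatrix}s&d_ys\\ d_xs&d_xd_ys\end{pmatrix},\qquad \det\Pi=s^{n+1}\det B .$$
By (2), $\det\Pi$ vanishes to order $n+1-\lambda$ along $\hat D$.

On $\hat D$ the rank of $\Pi$ is $\gamma_1+2$. Its two kernels $K'\subset T\hat X$ and $K''\subset T\hat Y$ therefore have dimension $k=n-1-\gamma_1$.

Let $E'$ and $E''$ be the Euler fields of the two cones. We have
$$\iota_{E'-E''}\Omega=ds .$$
Consequently $K'$ and $K''$ are tangent to $\hat D$, and the kernel of $\Omega|_{\hat D}$ is
$$K'\oplus K''\oplus\mathbb C(E'-E'').$$
This distribution is integrable and invariant under the two scalings, so it descends to a foliation of rank $2k$ on $D_1$. Each of the two projections has rank $k$ on a leaf. The leaf through $(x,y)$ is thus locally a product
$$\{(x(t),y(u))\},\qquad t,u\in(\mathbb C^k,0).$$

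Choose holomorphic lifts $\hat x(t)$ and $\hat y(u)$. Motion along $K''$ does not change the restriction of $\langle\cdot,\hat y\rangle$ to $T\hat X$. There is therefore a unit $\kappa(t,u)$, with $\kappa(t,0)=1$, such that
$$\langle\cdot,\hat y(u)\rangle=\kappa(t,u)\,\langle\cdot,\hat y(0)\rangle\quad\text{on }T_{\hat x(t)}\hat X. \tag{7}$$
For $u\ne0$, the hyperplane defined by $\hat y(u)-\kappa(0,u)\hat y(0)$ is tangent to $X$ at every point $x(t)$ with $\kappa(t,u)=\kappa(0,u)$. By hypothesis, $t=0$ is an isolated solution of this equation. Hence $k\le1$.

If $k=0$, then $\det\Pi$ does not vanish on $\hat D$, and $\lambda=n+1$.

Suppose $k=1$. Then $\kappa(\cdot,u)$ is non-constant for $u\ne0$. Since $\kappa(t,0)=1$, the function $\partial_t\partial_u\log\kappa$ is not identically zero. Move along the leaf to a point where it does not vanish.

By (7), the kernels over the leaf are generated by vector fields of the form
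$$\xi=\partial_t-f(t,u)E',\qquad \eta=\partial_u-(\partial_u\log\kappa)E''.$$
Extend these to local fields in the directions of $\hat X$ and $\hat Y$ respectively, generating $K'$ and $K''$ along $\hat D$. Let $\nu$ be a field in the direction of $\hat X$ with $ds(\nu)=1$. Then $\Omega(E',\nu)=0$ and $\Omega(E'',\nu)=-1$.

Along $\hat D$, the fields $\xi$ and $\eta$ are tangent to $\hat D$ and lie in the kernel of $\Omega$. The equation $d\Omega(\xi,\eta,\nu)=0$ thus reduces to
$$\nu\big(\Omega(\xi,\eta)\big)=\Omega([\xi,\eta],\nu)=\partial_t\partial_u\log\kappa\ne0 .$$
Since $\Pi$ has corank one, this says that $\det\Pi$ vanishes to order exactly one along $\hat D$. Hence $\lambda=n$.

In both cases (2) gives $K_X^{-1}\simeq\mathcal O_X(\lambda)$, with $\lambda\in\{n,n+1\}$. The Kobayashi–Ochiai theorem [10] then identifies $(X,\mathcal O_X(1))$ with $(\mathbb P^n,\mathcal O(1))$ or $(Q^n,\mathcal O(1))$. In either case only the complete linear system defines an embedding, and the theorem follows. ∎

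**Remark.** These results constrain a possible counterexample to the conjecture. The inverse of its polarized metric must have a pole along some component of $D$. Over the general point of $X$, every weighted initial form of $s$ must have identically vanishing mixed logarithmic Hessian determinant. We have not been able to exclude this case.
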